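\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{ON THE INTEGRAL CLOSURE OF A GOING-DOWN DOMAIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification.} 13B21, 13B22, 13A15, 13G05.}
\keywords{Going-down domain, integral closure, divided prime, pullback, treed domain,
complete integral closure.}

\begin{abstract}
An integral domain $R$ is a going-down domain if $R\subseteq T$ satisfies going-down
for every domain $T$ containing $R$. We prove that the integral closure of a going-down
domain is a going-down domain, which answers a question of Dobbs. In fact, the integral
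closure of $R$ in any extension of its quotient field is locally divided, and so is
every integral extension domain of $R$ that contains all roots in its quotient field of
its monic quadratic polynomials. No hypothesis on dimension, characteristic or
finiteness is needed, and the theorem holds one prime ideal at a time over an arbitrary
domain. It follows that $R$ is a going-down domain if and only if its integral closure
$R'$ is locally divided and $R\subseteq R'$ satisfies going-down. We also show that the
integral closure of a treed domain need not be treed, and that the complete integral
closure of a going-down domain need not be treed.
\end{abstract}

\maketitle

\section{Introduction and background results}

Going-down domains were introduced by Dobbs \cite{d74} and by Dobbs and Papick
\cite{dp} as a common generalization of Pr\"ufer domains and of one-dimensional
domains. They lie between two other classes defined by conditions on prime ideals:
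\[
\text{Pr\"ufer}\ \Rightarrow\ \text{locally divided}\ \Rightarrow\
\text{going-down}\ \Rightarrow\ \text{treed}.
\]
McAdam \cite{m} showed that the middle implication can be reversed for integrally
closed domains. Dobbs \cite{d76} extended this to root closed domains and showed that
it cannot be reversed in general. Accounts of the theory can be found in the surveys
\cite{dp2} and \cite{d00}.

The integral closure of a Pr\"ufer domain in an algebraic extension of its quotient
field is a Pr\"ufer domain, and an integral extension of a one-dimensional domain is
one-dimensional. The corresponding ascent problem for going-down domains has been
studied since the 1970s (cf.\ \cite{d76}, \cite{d76b}, \cite{d78} and \cite{df}).
For arbitrary integral extensions the answer is negative. A module-finite extension
domain of a valuation domain may fail to be treed, by an example that goes back to
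Heinzer and Ohm, and an integral overring of a going-down domain may fail to be a
going-down domain, already in dimension two \cite{df}.

The known positive results need additional hypotheses. Dobbs and Fontana \cite{df}
proved ascent to all integral overrings when the base is two-dimensional, $2$-root
closed, and without factor domains of characteristic $2$. Ascent under Henselian
hypotheses was studied in \cite{d96} and \cite{d97}. To our knowledge, the basic case
of Dobbs's problem has remained open:

\begin{quote}
\emph{Is the integral closure of a going-down domain a going-down domain?}
\end{quote}

\noindent Since the intermediate rings can behave badly, one cannot simply pass to the
limit over all module-finite overrings. We work instead with the following diagram.

\smallskip
\noindent$(\square)$ \textsl{$R$ is an integral domain, $P$ is a prime ideal of $R$
with residue field $k(P):=R_P/PR_P$, and $C:=R+PR_P$ is the pullback}
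\[
\begin{array}{ccc}
C & \longrightarrow & R/P\\
\Big\downarrow & & \Big\downarrow\\
R_P & \longrightarrow & k(P).
\end{array}
\]
The ring $C$ is the CPI-extension of Boisen and Sheldon \cite{bs}. If $R$ is a
quasilocal going-down domain, then $C$ is integral over $R$. We use this to show that,
for an integrally closed domain $T$ integral over $R$, the idempotents of the fibre
ring $T\otimes_Rk(P)$ are images of elements of $T$ itself. These elements separate the
prime ideals of $T$ over $P$, and they serve as the denominators that make each of
these primes locally divided.

In this way we answer the question affirmatively. \emph{The integral closure of a
going-down domain in any extension of its quotient field is locally divided}
(Theorem \ref{th:main}). This is deduced from a statement about a single prime ideal of
an arbitrary domain, in which closure under monic quadratic equations is enough
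(Theorem \ref{th:prime}). As applications, we characterize going-down domains through
their integral closure (Corollary \ref{cor:char}) and give necessary and sufficient
conditions for ascent to other integral extensions (Corollary \ref{cor:ascent} and
Theorem \ref{th:all}). The last two theorems show that the main result fails if
``going-down'' is replaced by ``treed'' (Theorem \ref{th:treed}), or if the integral
closure is replaced by the complete integral closure (Theorem \ref{th:cic}).

\bigskip
\centerline{* * * * *}
\bigskip

All rings are commutative with identity. The integral closure of a domain $R$ in its
quotient field is denoted by $R'$, and its complete integral closure by $R^{*}$. If
$R\subseteq T$ and $P\in\Spec(R)$, we write $T_P:=T_{R\setminus P}$. We say that $P$ is
\emph{unibranched in} $T$ if exactly one prime ideal of $T$ lies over $P$. We use
lying-over, going-up and incomparability for integral extensions without further
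reference. We also use the fact that a quasilocal domain is dominated by a valuation
overring, and that the intersection of all such valuation overrings is its integral
closure \cite[\S 19]{g}.

An extension of domains $R\subseteq T$ \emph{satisfies going-down to} $P\in\Spec(R)$ if
every prime ideal of $T$ containing $P$ contains a prime ideal of $T$ lying over $P$.
We call $P$ a \emph{going-down prime} if this holds for every domain $T\supseteq R$.
Thus $R$ is a \emph{going-down domain} exactly when all its prime ideals are going-down
primes.

A prime ideal $P$ is \emph{divided} if $P=PR_P$. In this case $P\subseteq sR$ for all
$s\in R\setminus P$, so $P$ is comparable with every ideal of $R$. We call $P$
\emph{locally divided} if $PR_M=PR_P$ for every prime ideal $M\supseteq P$
(cf.\ \cite{se} for a prime-by-prime treatment of a related problem). Since
$PR_P\cap R_M=PR_M$, it is equivalent to require $PR_P\subseteq R_M$ for all such $M$.
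The domain $R$ is \emph{divided} [respectively, \emph{locally divided}] if all its prime
ideals are. It is \emph{treed} if the prime ideals contained in any given prime ideal
form a chain.

Let $T$ be a domain with quotient field $L$. Recall that $T$ is \emph{$n$-root closed}
if $x\in L$ and $x^n\in T$ imply $x\in T$. We call $T$ \emph{quadratically integrally
closed} if $T$ contains every $x\in L$ such that $x^2+bx+c=0$ for some $b,c\in T$.

\begin{example}\label{ex:closed}
\textbf{(a)} An integrally closed domain is quadratically integrally closed, and a
quadratically integrally closed domain is $2$-root closed.

\textbf{(b)} A $2$-root closed domain in which $2$ is a unit is quadratically
integrally closed, because $x^2+bx+c=0$ gives $(2x+b)^2=b^2-4c$.

\textbf{(c)} Every ring of fractions of a quadratically integrally closed domain is
quadratically integrally closed, because $x^2+(b/s)x+c/s=0$ gives
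$(sx)^2+b(sx)+cs=0$.
\end{example}

The following criterion is the form, for one prime ideal, of arguments in \cite{dp},
\cite{m} and \cite{d76}. We include a proof.

\begin{lemma}\label{le:val}
For a prime ideal $P$ of a domain $R$, the following are equivalent:
\begin{enumerate}
\item[(1)] $P$ is a going-down prime;
\item[(2)] $R\subseteq V$ satisfies going-down to $P$ for each valuation overring $V$
of $R$;
\item[(3)] $PR_P\subseteq (R_M)'$ for each prime ideal $M\supseteq P$.
\end{enumerate}
In particular, a locally divided prime is a going-down prime. Moreover, a going-down
domain is treed.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Let $V$ be a valuation overring dominating $R_M$. By (2), some
prime ideal $Q$ of $V$ lies over $P$. Then $PR_P\subseteq QV_Q=Q\subseteq V$.
Intersecting over all such $V$ gives (3).

(3)$\Rightarrow$(1). Let $T\supseteq R$ be a domain and $N$ a prime ideal of $T$
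containing $P$. Set $M:=N\cap R$, and choose a valuation overring $W$ of $T$ dominating
$T_N$. Then $PR_P\subseteq (R_M)'\subseteq W$. The ideal $PW$ is proper, so its radical
$Q$ is a prime ideal of $W$.

Suppose that $s\in (Q\cap R)\setminus P$. As $W$ is a valuation domain, $s^n=pw$ for
some $n\geq1$, $p\in P$ and $w\in W$. Hence $s^{-1}=w\cdot(p/s^{n+1})\in W$, which
contradicts $s\in Q$. So $Q\cap T$ lies over $P$, and it is contained in $N$.

For the last assertion, let $P_1,P_2\subseteq M$ be prime ideals of a going-down domain
$R$. A valuation overring dominating $R_M$ has prime ideals over both $P_1$ and $P_2$.
These are comparable, and hence so are $P_1$ and $P_2$.
\end{proof}

An integral extension is \emph{subintegral} if it induces a bijection on prime spectra
and isomorphisms on all residue fields. By a theorem of Swan \cite[Theorem 2.8]{sw}, if
$A\subseteq B$ is subintegral, then $B$ is a directed union of subrings, each obtained
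from $A$ by finitely many steps of the form $A_1\subseteq A_1[b]$ with
$b^2,b^3\in A_1$.

\begin{lemma}\label{le:cpi}
In the diagram $(\square)$, let $R$ be quasilocal and let $P$ be a going-down prime.
Then:
\begin{enumerate}
\item[(1)] $R\subseteq C$ is subintegral;
\item[(2)] $C\subseteq T$ for every $2$-root closed domain $T\supseteq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extension is integral by Lemma \ref{le:val}. Put $I:=PR_P$. Then $C/I=R/P$ and
$C_I=R_P$. So $I$ is a divided prime of $C$, and every prime ideal of $C$ is comparable
with $I$. Contraction maps the prime ideals containing $I$ bijectively onto those of
$R$ containing $P$. It maps the prime ideals contained in $I$ bijectively onto those of
$R$ contained in $P$. In both cases residue fields are preserved. Thus
$\Spec(C)\to\Spec(R)$ is injective, and it is surjective by lying-over.

(2) The ring $C$ lies in the quotient field of $T$. If $A_1\subseteq T$ and $b\in C$
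satisfies $b^2\in A_1$, then $A_1[b]\subseteq T$. Now apply (1) and Swan's theorem.
\end{proof}

When $T$ is integrally closed, (2) needs only the integrality of $C$ over $R$.

\section{Main results}

\begin{lemma}\label{le:idem}
Let $R\subseteq T$ be an integral extension of domains, $P\in\Spec(R)$ and $a\in T$.
There are an integer $n\geq1$ and an element $e\in aT_P$ such that
\[
e^2-e\in PT_P\qquad\text{and}\qquad a^n(1-e)\in PT_P .
\]
\end{lemma}

\begin{proof}
The image $\alpha$ of $a$ in $T_P/PT_P$ is a root of a nonzero polynomial over the
field $k(P)$. Multiply this relation by $\alpha$ and divide it by its lowest nonzero
coefficient. We obtain $\alpha^n=\alpha^{n+1}\beta$ with $n\geq1$ and
$\beta\in T_P/PT_P$. Iterating gives $\alpha^n=\alpha^n(\alpha\beta)^n$. Multiplication
by $\beta^n$ shows that $(\alpha\beta)^n$ is idempotent. Lift $\beta$ to $b\in T_P$ and
take $e:=(ab)^n$.
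\end{proof}

The next lemma removes the denominator of $e$.

\begin{lemma}\label{le:key}
Let $P$ be a going-down prime of a quasilocal domain $R$. Let $T$ be a quadratically
integrally closed domain that contains $R$ and is integral over $R$.
\begin{enumerate}
\item[(1)] If $y\in T_P$ and some power of $y$ lies in $PT_P$, then $y\in T$.
\item[(2)] If $e\in T_P$ and $e^2-e\in PT_P$, then $e\in T$.
\item[(3)] Let $a$ and $e$ be as in Lemma \ref{le:idem}, and let $Q\in\Spec(T)$ lie
over $P$. If $a\in Q$, then $e\in Q$. If $a\notin Q$, then $1-e\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{le:cpi} we have $PR_P\subseteq T$. Therefore
\[
PT_P=(PR_P)T\subseteq T .
\]

(1) Since $PT_P$ is an ideal of $T_P$, we have $y^{2^j}\in PT_P\subseteq T$ for large
$j$. As $T$ is $2$-root closed, $y\in T$.

(2) The element $e$ is a root of $X^2-X-c$ with $c:=e^2-e\in T$.

(3) By (2), $e\in T$. The ideal $QT_P$ is prime, contains $PT_P$, and contracts to $Q$
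in $T$. If $a\in Q$, then $e\in aT_P\cap T\subseteq Q$. If $a\notin Q$, then
$a^n(1-e)\in QT_P$ gives $1-e\in QT_P\cap T=Q$.
\end{proof}

\begin{theorem}\label{th:prime}
Let $P$ be a going-down prime of an arbitrary domain $R$. Let $T$ be a quadratically
integrally closed domain that contains $R$ and is integral over $R$. Then every prime
ideal of $T$ lying over $P$ is locally divided, and any two distinct such prime ideals
are comaximal.
\end{theorem}

\begin{proof}
Let $Q\in\Spec(T)$ lie over $P$, and let $N$ be a prime ideal of $T$ containing $Q$.

\smallskip
\noindent\textbf{Claim.} \textsl{$QT_Q\subseteq T_N$.}
\smallskip

Put $M:=N\cap R$. By Lemma \ref{le:val}, $PR_M$ is a going-down prime of $R_M$. By
Example \ref{ex:closed}(c), $T_M$ is quadratically integrally closed. Passing from
$R\subseteq T$ to $R_M\subseteq T_M$ changes neither $T_Q$ nor $T_N$. So we may assume
that $R$ is quasilocal, and Lemma \ref{le:key} applies.

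Take an element $a/b$ of $QT_Q$, with $a\in Q$ and $b\in T\setminus Q$. Lemmas
\ref{le:idem} and \ref{le:key}, applied to $a$, give $n\geq1$ and $e\in T$ with
\[
e\in Q,\qquad a^n(1-e)\in PT_P .
\]
Applied to $b$, they give $c\in T_P$ such that
\[
f:=bc\in T,\qquad 1-f\in Q .
\]
Both $1-e$ and $f$ are congruent to $1$ modulo $Q$, so $(1-e)f\in T\setminus N$.

Let $y:=a(1-e)c\in T_P$. Then $y^n$ is a multiple of $a^n(1-e)$ in $T_P$, so
$y^n\in PT_P$. By Lemma \ref{le:key}(1), $y\in T$. Hence
\[
\frac ab=\frac{a(1-e)c}{(1-e)bc}=\frac{y}{(1-e)f}\in T_N ,
\]
and the Claim is proved.

Thus $Q$ is locally divided. Suppose now that $Q_1$ also lies over $P$, and that $Q$
and $Q_1$ are contained in a maximal ideal $N$ of $T$. The divided prime $QT_N$ is
comparable with $Q_1T_N$. By incomparability, $Q_1=Q$.
\end{proof}

We can now answer the question stated in the introduction.

\begin{theorem}\label{th:main}
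Let $R$ be a going-down domain. Let $T$ be the integral closure of $R$ in a field
containing $R$ or, more generally, a quadratically integrally closed integral extension
domain of $R$. Then:
\begin{enumerate}
\item[(1)] $T$ is locally divided, and hence is a going-down domain;
\item[(2)] for each $N\in\Spec(T)$, contraction is an order isomorphism from
$\Spec(T_N)$ onto $\Spec(R_{N\cap R})$.
\end{enumerate}
In particular, the integral closure of a going-down domain is a going-down domain, and
the integral closure of a locally divided domain is locally divided.
\end{theorem}

\begin{proof}
(1) Each prime ideal of $T$ lies over a going-down prime of $R$. Apply Theorem
\ref{th:prime} and then Lemma \ref{le:val}.

(2) The map is surjective because $R\subseteq T$ satisfies going-down. It is injective
by the comaximality in Theorem \ref{th:prime}. Both spectra are chains by Lemma
\ref{le:val}, so this order-preserving bijection is an order isomorphism.
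\end{proof}

\begin{corollary}\label{cor:root}
Let $R$ be a going-down domain and $T$ an integral extension domain of $R$.
\begin{enumerate}
\item[(1)] If $T$ is $2$-root closed and $2$ is a unit of $T$, then $T$ is locally
divided.
\item[(2)] If $T$ is integrally closed and $Q\in\Spec(T)$, then $T/Q$ is the integral
closure of $R/(Q\cap R)$ in $k(Q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Combine Theorem \ref{th:main} with Example \ref{ex:closed}(b).

(2) It suffices to show that $T_N/QT_N$ is integrally closed for every maximal ideal
$N\supseteq Q$ (cf.\ \cite{bdm}). Let $x\in T_Q$ have residue integral over $T_N/QT_N$.
Then $g(x)\in QT_Q$ for some monic $g\in T_N[X]$. By Theorem \ref{th:main},
$QT_Q\subseteq T_N$. So $x$ is integral over $T_N$, and $x\in T_N$.
\end{proof}

The next corollary extends McAdam's description of integrally closed going-down domains
\cite{m} to arbitrary domains.

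\begin{corollary}\label{cor:char}
Let $R$ be an integral domain.
\begin{enumerate}
\item[(1)] A prime ideal $P$ of $R$ is a going-down prime if and only if
$R\subseteq R'$ satisfies going-down to $P$ and every prime ideal of $R'$ over $P$ is
locally divided.
\item[(2)] $R$ is a going-down domain if and only if $R\subseteq R'$ satisfies
going-down and $R'$ is locally divided.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The conditions are necessary by Theorem \ref{th:prime}. Conversely, assume that
they hold. Let $V$ be a valuation overring of $R$ and $N$ a prime ideal of $V$
containing $P$. Then $R'\subseteq V$, and $N\cap R'$ contains a prime ideal $Q$ of $R'$
over $P$. Being locally divided, $Q$ is a going-down prime of $R'$. So $N$ contains a
prime ideal of $V$ over $Q$, and hence over $P$. Now apply Lemma \ref{le:val}.

(2) follows from (1).
\end{proof}

We turn to integral extensions that satisfy no closure condition. In the following
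statement, the equivalence of the first three conditions is elementary
(cf.\ \cite{d76b}). Theorem \ref{th:main} supplies the fourth, which shows that any
failure of ascent is detected by one extension.

\begin{corollary}\label{cor:ascent}
Let $R$ be a going-down domain and $T$ an integral extension domain of $R$. The
following are equivalent:
\begin{enumerate}
\item[(1)] $T$ is a going-down domain;
\item[(2)] $T$ is treed;
\item[(3)] distinct prime ideals of $T$ over the same prime ideal of $R$ are comaximal;
\item[(4)] $T\subseteq T'$ satisfies going-down.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) is part of Lemma \ref{le:val}, and (2)$\Rightarrow$(3) follows from
incomparability.

(3)$\Rightarrow$(1). Let $U\supseteq T$ be a domain, let $Q\in\Spec(T)$, and let $N$ be
a prime ideal of $U$ containing $Q$. Going-down for $R\subseteq U$ gives a prime ideal
$Q_1\subseteq N$ over $Q\cap R$. The primes $Q_1\cap T$ and $Q$ have the same
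contraction to $R$, and both lie in $N\cap T$. By (3) they are equal.

(1)$\Leftrightarrow$(4). The domain $T'$ is integrally closed and integral over $R$, so
it is locally divided by Theorem \ref{th:main}. Apply Corollary \ref{cor:char}(2) to
$T$.
\end{proof}

Although the integral closure always inherits the going-down property, the intermediate
rings all do so only under a strong condition.

\begin{theorem}\label{th:all}
Let $R$ be a going-down domain and $S$ its integral closure in a field containing $R$.
The following are equivalent:
\begin{enumerate}
\item[(1)] every ring between $R$ and $S$ is a going-down domain;
\item[(2)] $R[u]$ is treed for every $u\in S$;
\item[(3)] every nonmaximal prime ideal of $R$ is unibranched in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{le:val}.

(2)$\Rightarrow$(3). Suppose that distinct prime ideals $Q_1,Q_2$ of $S$ lie over a
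nonmaximal prime $P$. Choose a maximal ideal $M\supsetneq P$ of $R$ and elements
$m\in M\setminus P$ and $a\in Q_1\setminus Q_2$. Put $u:=ma$ and $T:=R[u]$. Since
$u\in Q_1\setminus Q_2$, the primes $Q_1\cap T$ and $Q_2\cap T$ are distinct. Both lie
over $P$, so they are incomparable.

By going-up, each $Q_i$ is contained in a prime ideal $N_i$ of $S$ over $M$. As
$u\in MS\subseteq N_i$ and $T=R+uT$, we get $N_1\cap T=M+uT=N_2\cap T$. Thus $T$ is not
treed.

(3)$\Rightarrow$(1). Let $R\subseteq T\subseteq S$. By lying-over for $T\subseteq S$,
nonmaximal primes of $R$ are unibranched in $T$. The primes of $T$ over a maximal ideal
of $R$ are maximal. So condition (3) of Corollary \ref{cor:ascent} holds.
\end{proof}

\begin{remark}\label{rk:compare}
\textbf{(1)} A quasilocal domain is Henselian if and only if all its integral extension
domains are quasilocal \cite[(43.12)]{n}. Apply Theorem \ref{th:all} with an algebraic
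closure of the quotient field. It shows that all integral extension domains of a
going-down domain $R$ are going-down domains if and only if $R_P$ is Henselian for each
nonmaximal prime $P$. This should be compared with the Henselian criteria of \cite{d96}
and \cite{d97}.

\textbf{(2)} Theorem \ref{th:all} contains the theorem of Dobbs and Fontana \cite{df}
quoted in the introduction. To see this, it is enough to show that $A'$ is quasilocal
whenever $A$ is a one-dimensional quasilocal $2$-root closed domain in which $2$ is a
unit.

If not, some $B:=A[a]$ with $a\in A'$ is not quasilocal. The conductor $\mathfrak c$ of
$A\subseteq B$ is a nonzero proper ideal of $A$. Hence $\Spec(B/\mathfrak c)$ is the
finite discrete set of maximal ideals of $B$. So there is $e\in B$ such that
$e^2-e\in\mathfrak c$ and neither $e$ nor $1-e$ is a unit of $B$. From
$(2e-1)^2\in1+\mathfrak c\subseteq A$ we get $e\in A$. This is impossible, since $A$ is
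quasilocal.

\textbf{(3)} In Theorem \ref{th:main}, ``quadratically integrally closed'' cannot be
replaced by ``$n$-root closed for all $n$''. In particular, the hypothesis on $2$ in
Corollary \ref{cor:root}(1) is needed. We use a familiar type of gluing
(cf.\ \cite{df}).

Let $V:=\mathbb F_2[z]_{(z)}$ and $E:=\mathbb F_2(z)$. Let
$B:=E[X]_{(X)}\cap E[X]_{(X-1)}$, with Jacobson radical $J$, so that $B/J=E\times E$.
Define $R\subseteq T\subseteq B$ as the inverse images of
\[
\{(a,a)\mid a\in V\}\ \subseteq\ \{(a,b)\in V\times V\mid a(0)=b(0)\}.
\]
Prime ideals of $R$ not containing $J$ correspond to those of $B$ not containing $J$,
and $R/J\cong V$. So the prime ideals of $R$ are $0$, $J$ and one maximal ideal. The
elements of $R\setminus J$ are units of $B$, whence $JR_J=J$ and $R$ is divided.

The ring $R'=T'$ is the inverse image of $V\times V$. In $\mathbb F_2$ the equality
$a(0)^n=b(0)^n$ forces $a(0)=b(0)$, so $T$ is $n$-root closed for all $n\geq1$. But
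$T/J$ is quasilocal with two minimal primes, so $T$ is not treed.
\end{remark}

By Theorem \ref{th:main}, the first three classes in the chain of implications in the
introduction are stable under integral closure. The fourth is not, and it fails in the
smallest possible dimension.

\begin{theorem}\label{th:treed}
For every field $k$ there is a domain $R\supseteq k$ whose prime spectrum is a chain of
three elements, such that $R'$ is a finitely generated $R$-module and is not treed.
\end{theorem}

\begin{proof}
Let $F:=k(x,y)$. For $\lambda\in[0,1]$, let $v_\lambda$ be the valuation of $F$ given on
polynomials by
\[
v_\lambda\Bigl(\sum c_{ij}x^iy^j\Bigr):=\min\{\lambda i+(1-\lambda)j\mid c_{ij}\neq0\}.
\]
For $f\neq0$, the function $\lambda\mapsto v_\lambda(f)$ is continuous. The residue
fields of $v_0$ and $v_1$ are $k(x)$ and $k(y)$. For $0<\lambda<1$, the residue field
is $k$ if $\lambda$ is irrational, and is a simple transcendental extension of $k$ if
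$\lambda$ is rational. In both cases $k$ is algebraically closed in it.

Put $z:=x+y$ and
\[
A:=k[x,y]_{(x,y)},\quad V:=k[z]_{(z)},\quad
I:=\{f\in F\mid v_\lambda(f)>0\text{ for all }\lambda\in[0,1]\}.
\]
Then $I$ is an $A$-module closed under multiplication, $I\cap A=xyA$, and $I\cap V=0$.
Define
\[
R:=V+I\ \subseteq\ T:=A+I .
\]

\noindent\textbf{Claim 1.} \textsl{$R$ has quotient field $F$, and its prime ideals are
$0\subset I\subset zV+I$.}
\smallskip

Let $0\neq f\in I$ and $0\neq h\in F$. By compactness of $[0,1]$, the values
$v_\lambda(f)$ have a positive lower bound and the values $v_\lambda(h)$ are bounded.
So $f^nh\in I$ for large $n$. This gives the first assertion. Taking $h=1/g$ with
$0\neq g\in R$, we get $f^n\in gR$. Hence every nonzero prime ideal of $R$ contains
$I$. Since $R/I\cong V$, the Claim follows.

\smallskip
\noindent\textbf{Claim 2.} \textsl{$T=R+Rx$.}
\smallskip

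The ring $k[x,y]/(xy)$ is generated by $1$ and $x$ as a $k[z]$-module, because $y=z-x$
and $x^2=zx$ in it. Its only prime ideal over $(z)$ is $(x,y)$. So its localization at
$k[z]\setminus(z)$ is $A/xyA=T/I$. Thus $T/I$ is generated by $1$ and $x$ over $R/I$.

\smallskip
\noindent\textbf{Claim 3.} \textsl{$T$ is integrally closed.}
\smallskip

Let $h\in F$ be integral over $T$. For each $\lambda$ we have $v_\lambda(h)\geq0$, and
the residue of $h$ at $v_\lambda$ is integral over the image of $T$. This image is
$k[x]_{(x)}$ for $\lambda=0$, is $k[y]_{(y)}$ for $\lambda=1$, and is $k$ otherwise. In
each case it is integrally closed in the residue field, so it contains the residue of
$h$.

After subtracting an element of $k[x]_{(x)}\subseteq T$, we may assume that $v_0(h)>0$.
The sets
\[
U_c:=\{\lambda\in(0,1)\mid v_\lambda(h-c)>0\},\qquad c\in k,
\]
are open, pairwise disjoint, and cover $(0,1)$. By continuity at $0$, the set $U_0$ is
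not empty. Since $(0,1)$ is connected, $U_0=(0,1)$. Thus $v_\lambda(h)>0$ for all
$\lambda<1$.

Choose $h_1\in k[y]_{(y)}$ with $v_1(h-h_1)>0$. For $\lambda<1$ close to $1$, both $h$
and $h-h_1$ have positive value, and hence so does $h_1$. Therefore
$h_1\in yk[y]_{(y)}$, and $v_\lambda(h_1)>0$ for all $\lambda<1$. It follows that
$h-h_1\in I$, so $h\in T$.

\smallskip
By the three Claims, $R'=T$. The prime ideals $xA+I$ and $yA+I$ of $T$ are
incomparable, and both are contained in $(x,y)A+I$.
\end{proof}

For the complete integral closure, even a one-dimensional base gives no control of the
prime spectrum.

\begin{theorem}\label{th:cic}
Let $D$ be a countable completely integrally closed domain containing a field $k$.
There is a one-dimensional quasilocal domain $R$ such that $D$ is a homomorphic image
of $R^{*}$. In particular, the complete integral closure of a divided domain need not
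be treed, and may have infinite dimension.
\end{theorem}

\begin{proof}
Let $F$ be the quotient field of $D$. List the nonzero elements of $D$ as
$a_1,a_2,\dots$, with repetitions allowed, and put $d_n:=(a_1\cdots a_n)^{2^n}$ for
$n\geq1$. For $i,j,l\geq1$ and $m\geq0$, the inequalities $2^i+2^j\leq2^{i+j}$ and
$1+2^i\leq2^{i+l}$ give the following divisibilities in $D$:
\begin{equation}\label{eq:div}
d_{i+m}d_{j+m}\mid d_{i+j+m},\qquad a_ld_i\mid d_{i+l}.
\end{equation}
For $m\geq0$, set
\[
I_m:=\Bigl\{\sum_{n\geq1}c_nt^n\in F[[t]]\ \Bigm|\ d_{n+m}c_n\in D
\text{ for all }n\Bigr\}.
\]
By \eqref{eq:div}, the $D$-module $I_m$ is closed under multiplication. It is also
closed in the $t$-adic topology, so $1+I_m$ is a multiplicative group. Moreover,
$t\in I_0$ and $t^mI_m\subseteq I_0$. Hence $R:=k+I_0$ is a quasilocal domain with
nonzero maximal ideal $I_0$.

\smallskip
\noindent\textbf{Claim 1.} \textsl{$R$ is one-dimensional.}
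\smallskip

Let $P$ be a nonzero prime ideal of $R$. Take $f=\sum_{n\geq r}c_nt^n\in P$ with
$r\geq1$ and $c_r\neq0$, and write $f=c_rt^r(1+g)$. Choose $l$ with $a_lc_r^{-1}\in D$,
and put $m:=r+l$. By \eqref{eq:div}, $g\in I_m$. So $c_r^{-1}t^l$ and $t^m(1+g)^{-1}$
both lie in $I_0$. Their product with $f$ is $t^{2m}$, whence $t\in P$.

Every $h\in I_0$ can be written as $h=ct+th_1$ with $d_1c\in D$ and $h_1\in I_1$. Both
summands lie in $I_0$. We have $(th_1)^2=t\cdot th_1^2\in tI_0$. Since $d_1^4=a_1^8$
divides $d_3$, we also have $(ct)^4=t\cdot c^4t^3\in tI_0$. Thus both summands lie in
$P$, and $P=I_0$.

\smallskip
\noindent\textbf{Claim 2.} \textsl{$R^{*}\subseteq F[[t]]$, and evaluation at $t=0$
maps $R^{*}$ onto $D$.}
\smallskip

Since $tD\subseteq R$, we have $D\subseteq R^{*}$. Conversely, let $f\in R^{*}$, and
choose $0\neq g\in I_0$ with $gf^j\in R$ for all $j\geq0$. Comparing $t$-adic orders
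shows that $f\in F[[t]]$. Let $ct^r$ be the lowest term of $g$. The coefficient of
$t^r$ in $gf^j$ is $cf(0)^j$, so $d_rcf(0)^j\in D$ for all $j$. As $D$ is completely
integrally closed, $f(0)\in D$.

\smallskip
Finally, a one-dimensional quasilocal domain is divided, and a factor domain of a treed
domain is treed. The last assertion follows by taking $D:=\mathbb Q[X_1,X_2,\dots]$.
\end{proof}

\end{document}
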